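\documentclass[oneside,11pt]{amsart}
\usepackage[a4paper,width=165mm,top=27mm,bottom=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of almost sure well-posedness for periodic NLS]
{A short proof of almost sure local well-posedness for non-algebraic
nonlinear Schr\"odinger equations on $\T^d$}
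\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Luo's theorem that the Schr\"odinger equation on
$\T^d$ with nonlinearity $\pm|u|^au$ is almost surely locally well-posed for
Gaussian data slightly below the critical regularity, for all $d\geq1$ and
$0<s_c<1+a$. Taking one finite difference of the gauged nonlinearity reduces
the problem to linear estimates with a potential. The smoothing of the random
part then comes from Parseval's identity in time, which requires no temporal
regularity of the potential, and Schauder's theorem produces the solution.
The only results quoted from dispersive theory are the periodic Strichartz
estimate and the embedding $V^2\subset U^p$. Probability is used once, to bound
an explicit norm of the initial datum.
\end{abstract}

\keywords{Periodic NLS, Gaussian data, non-algebraic nonlinearity, nonlinear
smoothing, finite differences}
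\subjclass[2020]{35Q55, 35R60}

\maketitle

\section{Introduction}
This paper concerns the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
 (i\partial_t+\Delta)u=\lambda F(u),\qquad F(u)=|u|^au,\qquad\lambda=\pm1,
\end{equation}
on $\T^d=(\R/2\pi\Z)^d$, where $d\geq1$ and the real power $a>0$ satisfies
\begin{equation}\label{eq:range}
 0<s_c:=\frac d2-\frac2a<1+a.
\end{equation}
Given $\delta>0$ and independent standard complex Gaussians $g_n$ on a
probability space $(\Omega,\mathbb P)$, we take as initial datum
\begin{equation}\label{eq:data}
 \phi^\omega(x)=\sum_{n\in\Z^d}\la n\ra^{-d/2-s_c+\delta}g_n(\omega)e^{in\cdot x}.
\end{equation}
With probability one this function does not belong to $H^{s_c}$, so the
deterministic critical theory does not apply. Luo \cite{Luo} recently proved
that a local solution nevertheless exists almost surely when $\delta$ is
small. Our purpose is to give a simpler proof of that theorem.

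\subsection{Background and related works}
The method of writing a solution as a random linear wave plus a smoother
remainder is due to Bourgain \cite{Bourgain96}. Burq and Tzvetkov \cite{BT}
used it for supercritical wave equations. For periodic NLS below a positive
critical regularity, Nahmod and Staffilani \cite{NS} treated the quintic
equation on $\T^3$ with the help of a gauge transform, and Yue \cite{Yue}
treated the cubic equation for $d\geq3$. The random tensor theory of Deng,
Nahmod and Yue \cite{DNY} reaches much rougher data. All these arguments for NLS
expand a polynomial nonlinearity in Fourier series. On $\R^5$ and $\R^6$,
non-algebraic energy-critical powers were handled by Oh, Okamoto and Pocovnicu
\cite{OOP}.

For non-algebraic powers on tori, deterministic well-posedness in $H^{s_c}$ was
proved by Lee \cite{Lee} for $d=3$, $a\geq2$, and by Kwak and Kwon \cite{KK} in
the full range \eqref{eq:range}. As explained in \cite{KK}, the classical
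decomposition of frequency space into cubes loses a logarithm at the critical
regularity when $a<2$. Kwak and Kwon remove this loss with a Galilean bilinear
estimate, which exploits the space-time Besov regularity of the coefficients,
and with a new function space $Z^s$.

Luo's argument \cite{Luo}, the only earlier proof of Theorem \ref{thm:main}
known to us, is built on that framework. It establishes two randomized versions
of the Galilean estimate, inserts them into a Bony decomposition, and ends with
a contraction for a pair consisting of a phase and a remainder.

\subsection{Main result}
We give $\T^d$ its Haar probability measure. Following \cite{Luo}, put
\[
 c_a=1+\frac a2,\qquad \mu(y)(t)=\int_{\T^d}|y(t,x)|^a\,dx,\qquad
 G(y)=F(y)-c_a\mu(y)y,
\]
and consider the gauged equation
\begin{equation}\label{eq:gauged}
 (i\partial_t+\Delta)y=\lambda G(y),\qquad y(0)=\phi.
\end{equation}
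Its solutions give solutions of \eqref{eq:nls} through
\begin{equation}\label{eq:ungauge}
 u=e^{-i\Gamma}y,\qquad \Gamma(t)=\lambda c_a\int_0^t\mu(y)(t')\,dt'.
\end{equation}
Solutions are understood in the sense of Duhamel's formula. We write
$I_T=[-T,T]$, and $Y^s$ is the space of Herr, Tataru and Tzvetkov \cite{HTT},
recalled in Section \ref{sec:Y}.

\begin{theorem}[{Luo \cite[Thm.~1.1]{Luo}}]\label{thm:main}
Assume \eqref{eq:range}. There are $C,c,\gamma,\delta_0,\eps_0>0$, depending
only on $d$ and $a$, with the following property. If $0<\delta<\delta_0$ and
$0<T\leq\frac12$, then outside an event of probability at most
$C\exp(-cT^{-\gamma})$, equation \eqref{eq:gauged} with $\phi=\phi^\omega$ has
exactly one solution in
\[
 e^{it\Delta}\phi^\omega+Y^{s_c+\eps_0}(I_T).
\]
In particular, almost surely there is such a solution for some $T>0$.
\end{theorem}

We deduce this from a deterministic statement. Let $\eps=\eps(d,a)>0$ be the
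small number fixed in Section \ref{sec:constants}, let $\phi_N$ denote the
Littlewood--Paley pieces of $\phi$, and set
\begin{equation}\label{eq:D}
 \|\phi\|_{\cD}=\sup_{n\in\Z^d}\la n\ra^{d/2+s_c-\eps}|\widehat\phi(n)|
 +\sup_N N^{s_c-\eps}\|e^{it\Delta}\phi_N\|_{L^\infty(\R\times\T^d)}.
\end{equation}
The first term prevents concentration in frequency, and the second prevents
concentration in space-time.

\begin{theorem}\label{thm:det}
Assume \eqref{eq:range}. There is $c_0=c_0(d,a)>0$ such that, if
$0<T\leq\frac12$ and $\|\phi\|_{\cD}\leq c_0T^{-\eps/(d+2)}$, then
\eqref{eq:gauged} has exactly one solution in
$e^{it\Delta}\phi+Y^{s_c+3\eps}(I_T)$.
\end{theorem}

\subsection{Some ideas behind the proof}
Write $y=z+w$ with $z=e^{it\Delta}\phi$. The remainder $w$ is sought strictly
above the critical regularity. There is therefore no logarithm to remove, and
the cube decomposition of \cite{Bourgain93,HTT,KV,Lee} suffices for it. Three
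further observations complete the proof.

\medskip
\noindent\emph{(i) One finite difference.}
The part of $G(y)$ at frequency $K$ is controlled by the differences
$D_hG(y)=G(y)(\cdot+h)-G(y)$ with $|h|=1/K$. The fundamental theorem of
calculus gives
\[
 D_hG(y)=A\,D_hy+B\,\overline{D_hy}+b(t)\,D_hy,
\]
where $A$ has spatial mean zero and $b$ is bounded by a positive power of
$|h|$. This identity replaces the Bony decomposition. The factor $D_hy$ also
supplies one derivative, so $A$ and $B$ need only slightly more than
$\max\{0,s_c-1\}$ derivatives. These are available because $s_c-1<a$.

\medskip
\noindent\emph{(ii) Parseval's identity in time.}
A Fourier mode $e^{im\cdot x}$ of $A$ or $B$ interacts with the mode $n$ of $z$
at the time frequency $|m+n|^2-|n|^2$ or $|m-n|^2+|n|^2$, respectively. Since
$m\neq0$ in the first case, each time frequency comes from only $O(N^{d-1})$ of
the modes $|n|\lesssim N$. The Fourier coefficients of $z$ are spread out, so
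Parseval's identity gains a power of $N$ in both cases. This gain holds in a
Lebesgue norm in time. As a result, no temporal regularity of $A$ or $B$ is ever
needed.

\medskip
\noindent\emph{(iii) The fixed point argument.}
The Duhamel map for $w$ preserves a ball of $Y^{s_c+3\eps}$, and it is
continuous and compact in a weaker topology. Schauder's theorem thus applies to
$w$ directly, with no auxiliary phase.

\medskip
Several ideas are taken from \cite{Luo}: the gauge, the separation into a
mean-free, a conjugate and a scalar term, the counting of high frequencies with
$m$ held fixed, and the proof of uniqueness by a $Y^0$ estimate for the
ungauged equation. Estimating differences of solutions without derivatives goes
back to Kato \cite{Kato}. It is also used in \cite{KK}, where existence is
obtained by a weak limit. Finite differences are a classical tool for
non-smooth nonlinearities on $\R^d$ \cite{CW}, and combining Parseval's identity
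with lattice counting is standard since \cite{Bourgain93}. No lemma of
\cite{Luo} or \cite{KK} is used below.

Section \ref{sec:tools} contains the notation and some standard tools. Section
\ref{sec:bilinear} proves two bilinear estimates, Section \ref{sec:nonlinear}
applies them to $G$, and Section \ref{sec:proof} proves the theorems.

\section{Notation, definitions and auxiliary tools}\label{sec:tools}

\subsection{Basic notation}
Throughout, $I$ is a compact interval with $|I|\leq1$, and $t_0\in I$. Implicit
constants may depend on $d$, $a$ and fixed exponents, but not on $I$ or $t_0$.
We write $\|\cdot\|_p$ for the norm of $L^p=L^p(I\times\T^d)$, which is
nondecreasing in $p$. We also set $u^+=u$, $u^-=\overline u$ and
\[
 (f,v)=\int_I\int_{\T^d}f\,\overline v\,dx\,dt,\qquad
 \cI f(t)=\int_{t_0}^te^{i(t-t')\Delta}f(t')\,dt',\qquad
 D_hf(x)=f(x+h)-f(x).
\]
Since $L^1(\T^d)\subset H^{-d}$, the operator $\cI$ is bounded from $L^1$ to
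$C(I;H^{-d})$.

The letters $N,R,K$ denote numbers in $\{1,2,4,\dots\}$. We use a smooth spatial
Littlewood--Paley decomposition $u=\sum_Nu_N$, where $u_N=P_Nu$ has Fourier
support in $|n|\leq2N$, and also in $|n|\geq N/2$ if $N\geq2$. For
$E\subset\Z^d$, the sharp projection to $E$ is $P_E$. The sharp projection to
$\{K/2<|n|_\infty\leq K\}$ is $\Pi_K$.

\subsection{Choice of constants}\label{sec:constants}
By \eqref{eq:range} we have $\max\{0,s_c-1\}<\min\{a,s_c,as_c\}$. Hence we can
fix $\sigma_0\in(0,s_c)$ and a non-integer $\rho$ with
\begin{equation}\label{eq:rho}
 \max\{0,s_c-1\}<\rho<\min\{a,\sigma_0,a\sigma_0\}.
\end{equation}
Write $\rho=k+\beta$ with $k\in\Z$ and $0<\beta<1$. Put $\kappa=\rho/(6d)$ and
fix $\ell\in(0,1)$ with $\ell(s_c+\kappa)>s_c$. Finally, set
\[
 s=s_c+3\eps,\qquad\theta=\rho-(1+a)\eps,
\]
where $\eps>0$ is so small that
\begin{equation}\label{eq:eps}
 6\eps\leq\min\big\{1/a,\ \theta,\ \beta,\ s_c-\sigma_0,\
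 (1-\ell)(1+\theta-s),\ \ell(s_c+\kappa)-s_c\big\}.
\end{equation}
This is possible because every entry on the right has a positive limit as
$\eps\to0$.

Define Lebesgue exponents by
\[
 \frac{d+2}{p(\sigma)}=\frac d2-\sigma,\qquad
 \frac{d+2}{q(\sigma)}=\frac2a-\eps+\sigma,\qquad
 \frac{d+2}r=2-a\eps+\rho.
\]
From these definitions, $\rho<d/2$ and $ad>4$, we obtain
\begin{equation}\label{eq:exponents}
 \frac1r+\frac1{p(\theta)}+\frac1{p(\eps)}=1,\qquad
 r'\leq p(0)\leq6,\qquad q(0)>\max\{p(0),\,ar,\,a+2\}.
\end{equation}

\subsection{The space $Y^s$}\label{sec:Y}
For a right-continuous $f:I\to\C$, let
\[
 \|f\|_{V^2}^2=\sup_I|f|^2+\sup_{t_1<\dots<t_J\text{ in }I}\
 \sum_{j<J}|f(t_{j+1})-f(t_j)|^2.
\]
The space $Y^\sigma=Y^\sigma(I)$ is given by the norm
\[
 \|u\|_{Y^\sigma}^2=\sum_{n\in\Z^d}\la n\ra^{2\sigma}
 \big\|e^{it|n|^2}\widehat u(t,n)\big\|_{V^2}^2.
\]
This norm is equivalent, uniformly in $I$, to the restriction norm used in
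\cite{HTT,Luo}: extend each $e^{it|n|^2}\widehat u(t,n)$ by zero to the left of
$I$ and by a constant to the right. It dominates the $L^\infty_tH^\sigma_x$
norm, and its square is additive over disjoint sets of frequencies. A Fourier
multiplier acts on $Y^\sigma$ with norm at most the supremum of the modulus of
its symbol.

The next two lemmas contain the results that we quote.

\begin{lemma}[Transference, \cite{HHK}]\label{lem:transfer}
Let $2<p<\infty$, and let $L(t)$, $t\in I$, be a continuous family of bounded
linear maps from $L^2(\T^d)$ to a Banach space $X$. If
$\|L(t)e^{it\Delta}f\|_{L^p(I;X)}\leq C_0\|f\|_{L^2}$ for all $f$, then
$\|L(t)u(t)\|_{L^p(I;X)}\lesssim_pC_0\|u\|_{Y^0}$ for all $u\in Y^0$.
\end{lemma}

\begin{proof}
The $2$-variation of $e^{-it\Delta}u(t)$ in $L^2(\T^d)$ is at most
$\|u\|_{Y^0}$. The embedding $V^2_{-,rc}\subset U^p$ of \cite[Cor.~2.6]{HHK}
therefore gives $u=\sum_i\lambda_iu^{(i)}$ with
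$\sum_i|\lambda_i|\lesssim_p\|u\|_{Y^0}$, where each $u^{(i)}$ has the form
$\sum_j\mathbf 1_{I_j}(t)e^{it\Delta}f_j$ with disjoint intervals $I_j$ and
$\sum_j\|f_j\|_{L^2}^p\leq1$. Applying the hypothesis on each $I_j$ yields
$\|L(t)u^{(i)}(t)\|_{L^p(I;X)}\leq C_0$.
\end{proof}

\begin{lemma}[Strichartz estimate, \cite{BD,KV}]\label{lem:str}
Let $0<\sigma<d/2$. If $u\in Y^0$ has Fourier support in a cube of side $O(R)$,
then $\|u\|_{p(\sigma)}\lesssim_\sigma R^\sigma\|u\|_{Y^0}$.
\end{lemma}

\begin{proof}
For $u=e^{it\Delta}f$ and a cube centered at the origin, this is
\cite[Thm.~1.1]{KV}, which rests on \cite{BD}. Galilean invariance gives the
same bound for any cube $Q$. Now apply Lemma \ref{lem:transfer} with $L(t)=P_Q$.
\end{proof}

We also need an elementary case of the duality in \cite[Prop.~2.11]{HTT}.

\begin{lemma}[Duality]\label{lem:dual}
For $f\in L^1$ and a finite set $E\subset\Z^d$,
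\[
 \|P_E\cI f\|_{Y^0}\lesssim\sup\big\{|(f,v)|:\ v=P_Ev,\ \|v\|_{Y^0}\leq1\big\}.
\]
\end{lemma}

\begin{proof}
For each $n\in E$ choose points $t_{n,1}<t_{n,2}<\cdots$ in $I$, finite in
number, and let $\xi_{n,j}$ be the increment of
$e^{it|n|^2}\widehat{\cI f}(t,n)$ over $[t_{n,j},t_{n,j+1}]$. The function
\[
 v=\sum_{n,j}\xi_{n,j}\mathbf 1_{[t_{n,j},t_{n,j+1})}(t)\,e^{in\cdot x-it|n|^2}
\]
satisfies $(f,v)=\sum|\xi_{n,j}|^2$ and $\|v\|_{Y^0}^2\leq5\sum|\xi_{n,j}|^2$.
This bounds the variation part of the norm. That part controls the supremum
part, since $\cI f(t_0)=0$.
\end{proof}

\subsection{Fractional calculus}
We measure solutions and potentials in the norms
\[
 \|u\|_{S}=\sup_{0\leq\sigma\leq\sigma_0}\sum_NN^\sigma\|u_N\|_{q(\sigma)},
 \qquad
 \|A\|_{\cA}=\sup_RR^\rho\|A_R\|_r,
\]
and write $S(I)$, $\cA(I)$ when the interval matters. If these norms are finite,
then $\sum_Nu_N$ converges in $L^{q(0)}\subset L^{r'}\cap L^{a+2}$ and
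$\sum_RA_R$ converges in $L^r$. This justifies the dyadic expansions made below.
Note also that
\begin{equation}\label{eq:G}
 G:L^{a+2}\to L^{\frac{a+2}{a+1}}\text{ is continuous, and }
 \|G(y)\|_{\frac{a+2}{a+1}}\lesssim\|y\|_{a+2}^{a+1}\leq\|y\|_S^{a+1}.
\end{equation}

\begin{lemma}\label{lem:embed}
If $z=e^{it\Delta}\phi$, then
$\|z+w\|_{S}\lesssim|I|^{\eps/(d+2)}\big(\|\phi\|_{\cD}+\|w\|_{Y^s}\big)$.
\end{lemma}

\begin{proof}
Since $N^\sigma\|u_N\|_{q(\sigma)}$ is log-convex in $\sigma$, it suffices to
consider $\sigma\in\{0,\sigma_0\}$. Let $p=p(s_c+2\eps-\sigma)$, so that
$1/q(\sigma)=1/p+\eps/(d+2)$. By Lemma \ref{lem:str}, \eqref{eq:D} and
\eqref{eq:eps},
\[
 N^\sigma\|w_N\|_p\lesssim N^{s_c+2\eps}\|w_N\|_{Y^0}\lesssim N^{-\eps}\|w\|_{Y^s},
 \qquad
 N^\sigma\|z_N\|_p\leq N^{\sigma_0-s_c+\eps}\|\phi\|_{\cD}\leq N^{-\eps}\|\phi\|_{\cD}.
\]
Apply H\"older's inequality and sum over $N$.
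\end{proof}

The following chain rule is of a familiar type; compare \cite[Ch.~5]{RS} and
\cite[Sec.~2]{KK}.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $H:\C\to\C$ be smooth away from $0$ and positively homogeneous of degree
$a$. Then, for $h\in\R^d$ and $0\leq\tau\leq1$,
\[
 \|H(u)\|_{\cA}\lesssim_H\|u\|_S^a,\qquad
 \|H(u+\tau D_hu)-H(u)\|_1\lesssim_H|h|^\beta\|u\|_S^a.
\]
\end{lemma}

\begin{proof}
Normalize $\|u\|_S=1$. The partial sums of $\sum_Nu_N$ are bounded in $S$, and
their images under $H$ converge to $H(u)$ in $L^{q(0)/a}\subset L^r$. For the
first estimate we may therefore assume that $u$ is smooth in $x$. Bernstein's
inequality on each dyadic piece gives
\begin{equation}\label{eq:bern}
 \|\partial^\alpha u\|_{q(|\alpha|)}\lesssim1,\qquad
 \|D_h\partial^\alpha u\|_{q(|\alpha|+\eta)}\lesssim|h|^\eta
 \qquad(0\leq\eta\leq1,\ |\alpha|+\eta\leq\sigma_0).
\end{equation}

Put $\sigma_1=\min\{1,\sigma_0\}$ and $\nu=\beta/\sigma_1$. Then
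$\nu<\min\{1,a-k\}$ by \eqref{eq:rho}. Indeed, if $k\geq1$ then $\sigma_1=1$ and
$\nu=\rho-k$, while if $k=0$ then $\beta=\rho<\sigma_1\min\{1,a\}$. As $k<a$,
the function $H$ is $C^k$. Any real partial derivative $H_j$ of order $j\leq k$
is homogeneous of degree $a-j>\nu$, and so
\begin{equation}\label{eq:holder}
 |H_j(\zeta)-H_j(\zeta')|\lesssim|\zeta-\zeta'|^\nu(|\zeta|+|\zeta'|)^{a-j-\nu}.
\end{equation}
(Use the mean value theorem if $|\zeta-\zeta'|\leq|\zeta|/2$, and the triangle
inequality otherwise.)

A spatial derivative of order $k$ of $H(u)$ is a linear combination of products
\[
 H_j(u)\prod_{i=1}^j\partial^{\alpha_i}u^{\pm},\qquad
 0\leq j\leq k,\qquad\sum_i|\alpha_i|=k.
\]
Applying $D_h$ to such a product gives a sum of terms in which one factor is
differenced and the others are at most translated. If the differenced factor is
$\partial^{\alpha_i}u^\pm$, use \eqref{eq:bern} with $\eta=\beta$. If it is
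$H_j(u)$, use \eqref{eq:holder} and then \eqref{eq:bern} with $\eta=\sigma_1$.
In each case we obtain the factor $|h|^\beta=|h|^{\nu\sigma_1}$, and the
reciprocals of the exponents in H\"older's inequality add up to
\[
 \frac a{q(0)}+\frac{k+\beta}{d+2}=\frac1r.
\]
Thus $\|D_h\nabla^kH(u)\|_r\lesssim|h|^\beta$. For $R\geq2$ we can write
$P_Rf=\int_{\R^d}R^d\psi(Rh)D_hf\,dh$, where $\psi$ is a Schwartz function of
integral zero. Hence
\[
 \|P_RH(u)\|_r\lesssim R^{-k}\|P_R\nabla^kH(u)\|_r\lesssim R^{-k-\beta}=R^{-\rho}.
\]
For $R=1$ we use $\|H(u)\|_r\lesssim\|u\|_{q(0)}^a$. This proves the first
estimate.

By \eqref{eq:holder} with $j=0$, the left side of the second estimate is
$\lesssim\|D_hu\|_{q(\sigma_1)}^\nu\|u\|_{q(0)}^{a-\nu}\lesssim|h|^\beta$. Here
H\"older's inequality applies because
$\nu/q(\sigma_1)+(a-\nu)/q(0)\leq1/r<1$.
\end{proof}

\subsection{The probabilistic estimate}
The following bound of Salem--Zygmund type \cite{SZ} is our only use of
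probability.

\begin{lemma}\label{lem:prob}
There are $C,c>0$ such that
$\mathbb P(\|\phi^\omega\|_{\cD}>\Lambda)\leq Ce^{-c\Lambda^2}$ for all
$0<\delta<\eps/2$ and $\Lambda>0$.
\end{lemma}

\begin{proof}
Let $p\geq p_*:=4(d+2)/\eps$; the constants below do not depend on $p$. A
centered Gaussian $X$ satisfies
$\|X\|_{L^p(\Omega)}\lesssim\sqrt p\,\|X\|_{L^2(\Omega)}$. The first term of
$\|\phi^\omega\|_{\cD}$ is at most $\|\la n\ra^{-\eps/2}g_n\|_{\ell^p_n}$, whose
$L^p(\Omega)$ norm is therefore $O(\sqrt p)$.

The function $z_N=e^{it\Delta}\phi_N^\omega$ is a trigonometric polynomial of
degree $O(N^2)$ in $t$ and $O(N)$ in $x$. Each of its values is a centered
Gaussian of variance $O(N^{-2s_c+\eps})$. By Bernstein's inequality on
$\T^{1+d}$ and Fubini's theorem,
\[
 N^{s_c-\eps}\|z_N\|_{L^p(\Omega;L^\infty(\T^{1+d}))}
 \lesssim N^{s_c-\eps+\frac{d+2}p}\|z_N\|_{L^p(\Omega\times\T^{1+d})}
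 \lesssim\sqrt p\,N^{-\eps/4}.
\]
Summing over $N$, we find that $\|\phi^\omega\|_{\cD}$ has $L^p(\Omega)$ norm at
most $C_1\sqrt p$. Apply Chebyshev's inequality with $p=(\Lambda/(eC_1))^2$ to
get the bound $e^{-p}$. If this $p$ is less than $p_*$, the claim is trivial
with $C=e^{p_*}$.
\end{proof}

\section{Bilinear estimates}\label{sec:bilinear}
In this section $v$ denotes a function with finite Fourier support and
$\|v\|_{Y^0}\leq1$. In particular, $v$ is bounded.

\subsection{First bilinear estimate}

\begin{lemma}\label{lem:cubes}
Let $A\in\cA$ and $u\in Y^0\cap L^{r'}$. Then, for either sign,
\begin{equation}\label{eq:cubes1}
 |(Au^\pm,v)|\lesssim\|A\|_{\cA}\|u\|_{Y^0}.
\end{equation}
If moreover $u$ has Fourier support in $|n|\leq2N$ and $v=\Pi_Kv$, then
\begin{equation}\label{eq:cubes2}
 |(Au^\pm,v)|\lesssim\min\{1,N/K\}^\theta\|A\|_{\cA}\|u\|_{Y^0}.
\end{equation}
\end{lemma}

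\begin{proof}
Fix $R$ and partition $\Z^d$ into cubes $Q$ of side $R$. The product
$A_R(P_Qu)^\pm$ has Fourier support in $Q^*=\pm Q+[-2R,2R]^d$, and the cubes
$Q^*$ have bounded overlap. By \eqref{eq:exponents}, Lemma \ref{lem:str} and the
Cauchy--Schwarz inequality in $Q$,
\[
 |(A_Ru^\pm,v)|\leq\sum_Q\|A_R\|_r\|P_Qu\|_{p(\theta)}\|P_{Q^*}v\|_{p(\eps)}
 \lesssim R^{-\rho+\theta+\eps}\|A\|_{\cA}\|u\|_{Y^0}.
\]
Since $-\rho+\theta+\eps=-a\eps$, summing over $R$ gives \eqref{eq:cubes1}.

For \eqref{eq:cubes2} we may assume $N\leq K/8$. Then only $R\geq K/8$
contribute. Lemma \ref{lem:str} now bounds $\|P_Qu\|_{p(\theta)}$ with
$N^\theta$ in place of $R^\theta$, which gains the factor
$(N/R)^\theta\lesssim(N/K)^\theta$.
\end{proof}

\subsection{Second bilinear estimate}
Let $z=e^{it\Delta}\phi$, so that
$\|z_N\|_{Y^0}\leq N^{-s_c+\eps}\|\phi\|_{\cD}$. For $u=z_N$ we shall improve on
\eqref{eq:cubes1} by a power of $N$. We start with a single Fourier mode of the
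potential.

\begin{lemma}\label{lem:count}
Fix a sign and $m\in\Z^d$, with $m\neq0$ if the sign is $+$. Then
\[
 \Big\|\int_{\T^d}e^{im\cdot x}z_N^\pm\,\overline v\,dx\Big\|_{L^6(I)}
 \lesssim N^{-s_c+\eps-\frac16}\|\phi\|_{\cD},
\]
uniformly in $m$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:transfer}, applied to the complex conjugate of the integral,
it suffices to treat $v=e^{it\Delta}f$ with $\|f\|_{L^2}\leq1$. The integral is
then
\[
 W(t)=\sum_{|n|\leq2N}\xi_ne^{it\Psi(n)},\qquad
 \xi_n=\big(\widehat{\phi_N}(n)\big)^\pm\,\overline{\widehat f(m\pm n)},\qquad
 \Psi(n)=|m\pm n|^2\mp|n|^2.
\]
The first term in \eqref{eq:D} gives
$\|\xi\|_{\ell^2}\lesssim N^{-d/2-s_c+\eps}\|\phi\|_{\cD}$.

Choose a coordinate $j$, with $m_j\neq0$ if the sign is $+$. When the other
coordinates of $n$ are fixed, $\Psi$ is a polynomial in $n_j$ of degree exactly
one or two. So the integer-valued function $\Psi$ takes each value at most
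$2(4N+1)^{d-1}$ times on $|n|\leq2N$. Parseval's identity on a period and the
Cauchy--Schwarz inequality now give
\[
 \|W\|_{L^2(I)}\lesssim N^{\frac{d-1}2}\|\xi\|_{\ell^2},\qquad
 \|W\|_{L^\infty(I)}\lesssim N^{\frac d2}\|\xi\|_{\ell^2}.
\]
The lemma follows from
$\|W\|_{L^6}\leq\|W\|_{L^2}^{1/3}\|W\|_{L^\infty}^{2/3}$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $A\in\cA$ and $v=\Pi_Kv$. If the sign is $+$, assume that
$\int_{\T^d}A(t,x)\,dx=0$ for almost every $t$. Then
\[
 |(Az_N^\pm,v)|\lesssim K^\eps N^{-s_c+\eps-\kappa}\|A\|_{\cA}\|\phi\|_{\cD}.
\]
\end{lemma}

\begin{proof}
Normalize $\|A\|_{\cA}=\|\phi\|_{\cD}=1$. We estimate the contribution of $A_R$
in two ways. Since $r'\leq p(\eps)$, Lemma \ref{lem:str} and the second term in
\eqref{eq:D} give
\[
 |(A_Rz_N^\pm,v)|\leq\|A_R\|_r\|z_N\|_\infty\|v\|_{p(\eps)}
 \lesssim R^{-\rho}N^{-s_c+\eps}K^\eps.
\]
Alternatively, expand $A_R$ into its $O(R^d)$ spatial Fourier modes. The mode
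$m=0$ is absent if the sign is $+$. Since $r\geq6/5$, each coefficient satisfies
$\|\widehat{A_R}(\cdot,m)\|_{L^{6/5}(I)}\leq\|A_R\|_r$. By H\"older's inequality
in time and Lemma \ref{lem:count},
\[
 |(A_Rz_N^\pm,v)|\lesssim R^{d-\rho}N^{-s_c+\eps-\frac16}.
\]
Finally, $0<\rho<d$ implies
$\sum_RR^{-\rho}\min\{1,R^dN^{-1/6}\}\lesssim N^{-\rho/(6d)}=N^{-\kappa}$.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlinear}

\subsection{Finite differences of the gauged nonlinearity}
For $\zeta_0,\zeta_1\in\C$ and $\zeta_\tau=(1-\tau)\zeta_0+\tau\zeta_1$, the
fundamental theorem of calculus gives
\begin{equation}\label{eq:ftc}
 F(\zeta_1)-F(\zeta_0)=(\zeta_1-\zeta_0)\int_0^1c_a|\zeta_\tau|^a\,d\tau
 +\overline{(\zeta_1-\zeta_0)}\int_0^1\frac a2|\zeta_\tau|^{a-2}\zeta_\tau^2\,d\tau.
\end{equation}
Lemma \ref{lem:chain} applies to both integrands.

\begin{lemma}\label{lem:diff}
For $y\in S$ and $h\in\R^d$ we have
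\[
 D_hG(y)=A\,D_hy+B\,\overline{D_hy}+b\,D_hy,
\]
where $A$ has spatial mean zero, $b$ depends only on $t$, and
\[
 \|A\|_{\cA}+\|B\|_{\cA}\lesssim\|y\|_S^a,\qquad
 \|b\|_{L^1(I)}\lesssim|h|^\beta\|y\|_S^a.
\]
\end{lemma}

\begin{proof}
Let $y_\tau=y+\tau D_hy$. Since $D_hG(y)=D_hF(y)-c_a\mu(y)D_hy$, formula
\eqref{eq:ftc} gives the identity with
\[
 A=c_a\int_0^1\big(|y_\tau|^a-\mu(y_\tau)\big)d\tau,\quad
 B=\frac a2\int_0^1|y_\tau|^{a-2}y_\tau^2\,d\tau,\quad
 b=c_a\int_0^1\big(\mu(y_\tau)-\mu(y)\big)d\tau.
\]
The function $y_\tau$ is a convex combination of translates of $y$, so
$\|y_\tau\|_S\leq\|y\|_S$. Subtracting the spatial mean at most doubles the
$\cA$ norm. The bounds therefore follow from Lemma \ref{lem:chain}.
\end{proof}

\subsection{The smoothing estimate}

\begin{lemma}\label{lem:main}
Let $z=e^{it\Delta}\phi$, $y=z+w$ and $M=\|\phi\|_{\cD}+\|w\|_{Y^s}<\infty$.
Then
\[
 \|\cI G(y)\|_{Y^s}\lesssim\|y\|_S^a\,M\lesssim|I|^{\frac{a\eps}{d+2}}M^{1+a}.
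\]
\end{lemma}

\begin{proof}
The second inequality is Lemma \ref{lem:embed}. By \eqref{eq:G}, the zero
Fourier mode contributes $\lesssim\|G(y)\|_1\lesssim\|y\|_S^aM$ to the left
side. If $K/2<|n|_\infty\leq K$, then $|e^{in_j/K}-1|\gtrsim1$ for some $j$.
Hence, with $e_1,\dots,e_d$ the standard basis of $\R^d$,
\[
 \|\Pi_K\cI G(y)\|_{Y^0}\lesssim\sum_{j=1}^d\|\Pi_K\cI D_{e_j/K}G(y)\|_{Y^0}.
\]
Put
\[
 \gamma_K=\sum_N\min\big\{(K/N)^s,(N/K)^{1+\theta-s}\big\}N^s\|w_N\|_{Y^0}.
\]
Since $0<s<1+\theta$, Young's inequality gives
$\|\gamma_K\|_{\ell^2_K}\lesssim\|w\|_{Y^s}$. By Lemma \ref{lem:dual}, it is thus
enough to prove
\begin{equation}\label{eq:goal}
 |(D_hG(y),v)|\lesssim\|y\|_S^a\,K^{-s}\big(\gamma_K+MK^{-\eps}\big)
\end{equation}
whenever $|h|=1/K$, $v=\Pi_Kv$ and $\|v\|_{Y^0}\leq1$.

Take $A,B,b$ from Lemma \ref{lem:diff} and write $\cL u=Au+B\overline u$. Then
\[
 D_hG(y)=\sum_N\cL D_hw_N+\sum_{N\leq K^\ell}\cL D_hz_N
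 +\sum_{N>K^\ell}\cL D_hz_N+b\,D_hy.
\]
We estimate the four terms in order, using \eqref{eq:eps} to compare exponents.
Since $\|D_hu_N\|_{Y^0}\lesssim\min\{1,N/K\}\|u_N\|_{Y^0}$, estimate
\eqref{eq:cubes2} gives
\begin{equation}\label{eq:basic}
 |(\cL D_hu_N,v)|\lesssim\|y\|_S^a\min\{1,N/K\}^{1+\theta}\|u_N\|_{Y^0},
 \qquad u\in\{w,z\}.
\end{equation}

\emph{The remainder.} Summing \eqref{eq:basic} with $u=w$ over $N$ gives
$\|y\|_S^aK^{-s}\gamma_K$.

\emph{Low frequencies of $z$.} By \eqref{eq:basic} and
$\|z_N\|_{Y^0}\leq MN^{-s_c+\eps}$, the second term is bounded by a constant
times $\|y\|_S^aM$ times
\[
 K^{-s_c+\eps}\sum_{N\leq K^\ell}(N/K)^{1+\theta-s_c+\eps}
 \lesssim K^{-s_c+\eps-(1-\ell)(1+\theta-s)}\leq K^{-s-\eps}.
\]

\emph{High frequencies of $z$.} We have $D_hz=e^{it\Delta}D_h\phi$ with
$\|D_h\phi\|_{\cD}\leq2M$, and $A$ has mean zero. By Lemma \ref{lem:smooth}, the
third term is bounded by a constant times $\|y\|_S^aM$ times
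\[
 K^\eps\sum_{N>K^\ell}N^{-s_c+\eps-\kappa}
 \lesssim K^{2\eps-\ell(s_c+\kappa)}\leq K^{-s-\eps}.
\]

\emph{The scalar term.} As $b$ does not depend on $x$,
\[
 |(b\,D_hy,v)|\leq2\|b\|_{L^1(I)}\|\Pi_Ky\|_{L_t^\infty L_x^2}
 \lesssim\|y\|_S^aMK^{-\beta-s_c+\eps}\leq\|y\|_S^aMK^{-s-\eps}.
\]
Together these prove \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We first prove Theorem \ref{thm:det}. Let $0<T\leq\frac12$ and
$\Lambda=c_0T^{-\eps/(d+2)}$, assume $\|\phi\|_{\cD}\leq\Lambda$, and put
$z=e^{it\Delta}\phi$. By Lemma \ref{lem:embed} and \eqref{eq:G}, we have
$G(y)\in L^1$ for every $y\in z+Y^s(I_T)$. Duhamel's formula therefore makes
sense on this whole class.

\subsection{Existence}
Take $I=I_T$ and $t_0=0$. In the Banach space $\cX=C(I_T;H^{-d})$, consider
\[
 \cB=\{w\in\cX:\|w\|_{Y^s}\leq\Lambda\},\qquad\Phi(w)=-i\lambda\,\cI G(z+w).
\]
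The set $\cB$ is nonempty and convex. It is closed, because the $Y^s$ norm is
lower semicontinuous under pointwise convergence of the Fourier coefficients.
For $w\in\cB$, Lemma \ref{lem:main} gives
$\|\Phi(w)\|_{Y^s}\lesssim c_0^a\Lambda$. We fix $c_0$ so small that
$\Phi(\cB)\subset\cB$.

The map $\Phi$ is continuous on $\cB$. Indeed, $\cB$ is bounded in
$L_t^\infty H_x^s$, and by Lemma \ref{lem:embed} also in $L^{q(0)}$, where
$q(0)>a+2$. By interpolation, a sequence in $\cB$ that converges in $\cX$
converges in $L_t^\infty L_x^2$, and then in $L^{a+2}$. Now use \eqref{eq:G} and
the boundedness of $\cI:L^1\to\cX$.

The set $\Phi(\cB)$ is precompact in $\cX$. Indeed, the functions
$e^{-it\Delta}\Phi(w)(t)$, $w\in\cB$, are uniformly bounded in $H^s$, which
embeds compactly in $H^{-d}$. By \eqref{eq:G} they are uniformly H\"older
continuous of order $1/(a+2)$ with values in $H^{-d}$. The Arzel\`a--Ascoli
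theorem applies to them, and $w\mapsto e^{it\Delta}w$ is an isometry of $\cX$.

By Schauder's theorem, $\Phi$ has a fixed point $w\in\cB$. Then $y=z+w$ solves
\eqref{eq:gauged}.

\subsection{Uniqueness}
Let $y_j=z+w_j$, $j=1,2$, be solutions with $w_j\in Y^s(I_T)$ of arbitrary size,
and put $M=\|\phi\|_{\cD}+\|w_1\|_{Y^s(I_T)}+\|w_2\|_{Y^s(I_T)}$. Define
$u_j=e^{-i\Gamma_j}y_j$ by \eqref{eq:ungauge}. Since $\mu(y_j)\in L^1(I_T)$, the
factor $e^{-i\Gamma_j}$ is absolutely continuous. The product rule, applied to
each Fourier coefficient, shows that $u_j$ solves \eqref{eq:nls} with
$u_j(0)=\phi$. Moreover $u_j\in Y^0(I_T)$, because $y_j\in Y^0(I_T)$ and $V^2$
is an algebra containing the absolutely continuous functions.

Let $J\subset I_T$ be a compact interval containing a point $t_0$ with
$u_1(t_0)=u_2(t_0)$. A unimodular function of time does not change the $S$ norm,
so Lemma \ref{lem:embed} gives
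\[
 \|u_j\|_{S(J)}=\|y_j\|_{S(J)}\lesssim|J|^{\eps/(d+2)}M.
\]
By \eqref{eq:ftc} and Lemma \ref{lem:chain}, the difference $u=u_1-u_2$
satisfies
\[
 u=-i\lambda\,\cI(Au+B\overline u)\ \text{ on }J,\qquad
 \|A\|_{\cA(J)}+\|B\|_{\cA(J)}\lesssim|J|^{\frac{a\eps}{d+2}}M^a.
\]
Lemma \ref{lem:dual}, with $E$ increasing to $\Z^d$, and \eqref{eq:cubes1} yield
\[
 \|u\|_{Y^0(J)}\lesssim|J|^{\frac{a\eps}{d+2}}M^a\|u\|_{Y^0(J)}.
\]
Thus $u=0$ on $J$ whenever $|J|$ is below a threshold that depends only on $M$,
$d$ and $a$. Starting from $t_0=0$, finitely many steps give $u_1=u_2$ on $I_T$.
Then $|y_1|=|y_2|$, so $\Gamma_1=\Gamma_2$ and $y_1=y_2$. This proves Theorem
\ref{thm:det}.\qed

\begin{remark}
The same estimate gives stability. If $c_0$ is small enough and
$\|\phi_1\|_{\cD},\|\phi_2\|_{\cD}\leq\Lambda$, we may take $J=I_T$ above and
keep the linear term. The corresponding solutions of \eqref{eq:nls} then satisfy
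$\|u_1-u_2\|_{Y^0(I_T)}\leq2\|\phi_1-\phi_2\|_{L^2}$.
\end{remark}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\delta_0=\eps/2$, $\eps_0=3\eps$, $\gamma=2\eps/(d+2)$ and
\[
 \Omega_T=\big\{\omega:\|\phi^\omega\|_{\cD}\leq c_0T^{-\eps/(d+2)}\big\}.
\]
Lemma \ref{lem:prob} gives $\mathbb P(\Omega_T^c)\leq C\exp(-cc_0^2T^{-\gamma})$
for all $0<\delta<\delta_0$. For $\omega\in\Omega_T$, Theorem \ref{thm:det}
gives existence and uniqueness in
$e^{it\Delta}\phi^\omega+Y^{s_c+\eps_0}(I_T)$. As $T\downarrow0$, the events
$\Omega_T$ increase to an event of probability one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgain93}
{\sc Bourgain, J.}
Fourier transform restriction phenomena for certain lattice subsets and
applications to nonlinear evolution equations. I. Schr\"odinger equations.
{\em Geom. Funct. Anal. 3} (1993), 107--156.

\bibitem{Bourgain96}
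{\sc Bourgain, J.}
Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation.
{\em Comm. Math. Phys. 176} (1996), 421--445.

\bibitem{BD}
{\sc Bourgain, J., and Demeter, C.}
The proof of the $l^2$ decoupling conjecture.
{\em Ann. of Math. (2) 182} (2015), 351--389.

\bibitem{BT}
{\sc Burq, N., and Tzvetkov, N.}
Random data Cauchy theory for supercritical wave equations I: Local theory.
{\em Invent. Math. 173} (2008), 449--475.

\bibitem{CW}
{\sc Cazenave, T., and Weissler, F.~B.}
The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$.
{\em Nonlinear Anal. 14} (1990), 807--836.

\bibitem{DNY}
{\sc Deng, Y., Nahmod, A.~R., and Yue, H.}
Random tensors, propagation of randomness, and nonlinear dispersive equations.
{\em Invent. Math. 228} (2022), 539--686.

\bibitem{HHK}
{\sc Hadac, M., Herr, S., and Koch, H.}
Well-posedness and scattering for the KP-II equation in a critical space.
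{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26} (2009), 917--941.

\bibitem{HTT}
{\sc Herr, S., Tataru, D., and Tzvetkov, N.}
Global well-posedness of the energy-critical nonlinear Schr\"odinger equation
with small initial data in $H^1(\T^3)$.
{\em Duke Math. J. 159} (2011), 329--349.

\bibitem{Kato}
{\sc Kato, T.}
On nonlinear Schr\"odinger equations.
{\em Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46} (1987), 113--129.

\bibitem{KV}
{\sc Killip, R., and Vi\c{s}an, M.}
Scale invariant Strichartz estimates on tori and applications.
{\em Math. Res. Lett. 23} (2016), 445--472.

\bibitem{KK}
{\sc Kwak, B., and Kwon, S.}
Critical local well-posedness of the nonlinear Schr\"odinger equation on the
torus.
{\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 43} (2026), 155--201.

\bibitem{Lee}
{\sc Lee, G.~E.}
Local wellposedness for the critical nonlinear Schr\"odinger equation on $\T^3$.
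{\em Discrete Contin. Dyn. Syst. 39} (2019), 2763--2783.

\bibitem{Luo}
{\sc Luo, Y.}
Almost sure local well-posedness for the nonlinear Schr\"odinger equations on
$\T^d$ with non-algebraic nonlinearity.
Preprint, arXiv:2608.04643 (2026).

\bibitem{NS}
{\sc Nahmod, A.~R., and Staffilani, G.}
Almost sure well-posedness for the periodic 3D quintic nonlinear Schr\"odinger
equation below the energy space.
{\em J. Eur. Math. Soc. 17} (2015), 1687--1759.

\bibitem{OOP}
{\sc Oh, T., Okamoto, M., and Pocovnicu, O.}
On the probabilistic well-posedness of the nonlinear Schr\"odinger equations
with non-algebraic nonlinearities.
{\em Discrete Contin. Dyn. Syst. 39} (2019), 3479--3520.

\bibitem{RS}
{\sc Runst, T., and Sickel, W.}
{\em Sobolev spaces of fractional order, Nemytskij operators, and nonlinear
partial differential equations}.
Walter de Gruyter, Berlin, 1996.

\bibitem{SZ}
{\sc Salem, R., and Zygmund, A.}
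Some properties of trigonometric series whose terms have random signs.
{\em Acta Math. 91} (1954), 245--301.

\bibitem{Yue}
{\sc Yue, H.}
Almost sure well-posedness for the cubic nonlinear Schr\"odinger equation in
the super-critical regime on $\T^d$, $d\geq3$.
{\em Stoch. Partial Differ. Equ. Anal. Comput. 9} (2021), 243--294.

\end{thebibliography}
\end{document}
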